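\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,float,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\trp}{\mathrm{tr}_+}
\newcommand{\fr}{\mathrm{Fr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bA}{\mathbf A}
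\newcommand{\bF}{\mathbf F}
\newcommand{\bI}{\mathbf I}
\newcommand{\bM}{\mathbf M}
\newcommand{\bS}{\mathbf S}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bSigma}{\mathbf \Sigma}

\title{Robust Sparse Mean Estimation in Sub-Quadratic Time\\
with Almost No Extra Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider estimating a $k$-sparse mean in $\R^d$ when an adversary has replaced an $\eps$-fraction of the samples. For Gaussian data, $O(k^2\log d/\eps^2)$ samples suffice if the runtime may be quadratic in $d$. Pensia~\cite{Pen24} reduced the dependence on the dimension to $d^{1.62+3/q}$ using $(k/\eps)^{2q}\log d$ samples, which is subquadratic only for integers $q\ge 8$. We give an algorithm with the same sample bound and the same error $O(\eps\sqrt{\log(1/\eps)})$ that is subquadratic for \emph{every} real $q>1$. Its exponent is smaller for all $q$ and tends to $3/2$.

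The algorithm works for all subgaussian distributions with identity covariance, and it attains error $O(\sqrt\eps)$ for heavy-tailed data. For these families, earlier quadratic and subquadratic algorithms with comparable error paid a factor $k^{O(\log k)}$ in the runtime, whereas ours is polynomial in $k$. The main new ingredients are a filter that accepts indefinite matrices and a matching-based method for finding such matrices.
\end{abstract}

\section{Introduction}\label{sec:intro}

Given independent samples from a distribution on $\R^d$, mean estimation asks for a vector close to its mean in Euclidean norm. One bad point can move the sample average arbitrarily far. The coordinate-wise median avoids this, but its error under contamination grows with the dimension. Polynomial-time estimators with neither defect originate in \cite{DKKLMS16,LRV16} and are surveyed in \cite{DK23}. We use the standard model from this literature.

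\begin{definition}[Strong Contamination]
A sequence $T=(y_1,\dots,y_n)$ is an \emph{$\eps$-corrupted version} of $S=(x_1,\dots,x_n)$ if $y_a\ne x_a$ for at most $\eps n$ indices $a$. If $S$ is i.i.d.\ from $P$, we call $T$ an \emph{$\eps$-corrupted sample} from $P$. The adversary may choose $T$ with full knowledge of $S$.
\end{definition}

When the mean has only $k\ll d$ non-zero entries, the number of samples can be logarithmic in $d$. The basic instance is the following.

\begin{problem}[Robust Sparse Mean Estimation]\label{prob:main}
Given $k$, $\eps$, and an $\eps$-corrupted sample from $\cN(\mu,\bI_d)$ with $\mu$ being $k$-sparse, find $\widehat\mu$ with $\|\widehat\mu-\mu\|_2\lesssim\eps\sqrt{\log(1/\eps)}$.
\end{problem}

Problem~\ref{prob:main} can be solved in polynomial time from about $k^2\log d/\eps^2$ samples~\cite{BDLS17,DKKPS19,CDKGGS22}. There is evidence that efficient algorithms need this many, up to logarithmic factors~\cite{DKS17,BB20}. The input then has size nearly linear in $d$, yet these algorithms examine all $d^2$ entries of the sample covariance.

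Pensia~\cite{Pen24} showed how to avoid this. For an integer $q$, his algorithm takes $n\asymp(k/\eps)^{2q}\log d$ samples and $d^{1.62+3/q}\poly(n)$ time. It therefore needs $(k/\eps)^{16}\log d$ samples before the exponent drops below two. It also uses the concentration of quadratic polynomials of a Gaussian, which can fail for subgaussian distributions. He posed the removal of each limitation as an open problem.

\begin{question}\label{q:samples}
\emph{How close to $k^2\log d/\eps^2$ samples can a subquadratic algorithm get?}
\end{question}

\begin{question}\label{q:general}
\emph{Can the same runtime be achieved without Gaussian-like structure?}
\end{question}

Iakovidis and Pensia~\cite{IP26} recently gave quadratic and subquadratic algorithms for subgaussian and heavy-tailed data. Their runtimes contain a factor $k^{O(\log k)}$, and making this factor polynomial costs them $k^{\Omega(1)}$ in the error.

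We show that $(k/\eps)^{2+\gamma}\log d$ samples suffice in Question~\ref{q:samples} for every $\gamma>0$. The same algorithm answers Question~\ref{q:general} for both families in \cite{IP26}, with polynomial dependence on $k$.

\subsection{Our Results}

We call a distribution with mean $\mu$ \emph{subgaussian} if $\E\exp(\ip{v}{x-\mu}^2/K^2)\le2$ for all unit vectors $v$, where $K$ is a known constant. For real $q>1$, define
\[
 e(q):=\min\Big\{\,2-\frac{2(q-1)}{5q-1},\ \ \frac32+\frac{3}{6q-2}\,\Big\}.
\]

\begin{theorem}[Gaussian and Subgaussian Distributions]\label{thm:main}
Fix reals $q>1$ and $\eta>0$, and let $\eps\in(0,\eps_0)$ for a small constant $\eps_0$. Let $P$ be a subgaussian distribution on $\R^d$ with identity covariance and $k$-sparse mean $\mu$, for example $\cN(\mu,\bI_d)$. Given $k$, $\eps$, and an $\eps$-corrupted sample of size $n$ from $P$, a randomized algorithm computes $\widehat\mu$ with the following guarantees.
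\begin{itemize}
\item (Sample Complexity and Error) If $n\gtrsim(k/\eps)^{2q}\log d$, the error $\|\widehat\mu-\mu\|_2$ is $O(\eps\sqrt{\log(1/\eps)})$ with probability at least $0.9$.
\item (Runtime) The runtime is $d^{e(q)+\eta}\poly(n)$.
\item (Endpoint) With only $n\gtrsim k^2\log d/\eps^2$ samples, the same error guarantee is achieved in time $d^{2-c/\log(k/\eps)}\poly(n)$, for an absolute constant $c>0$.
\end{itemize}
\end{theorem}

The degree of $\poly(n)$ is absolute, and the constants in the sample size and the error do not depend on $q$ or $\eta$. We have $e(q)<\min\{2,\,1.62+3/q\}$ for every $q>1$. The table lists the exponents of $d$, with a dash where the stated bound is not subquadratic.

\begin{center}
\begin{tabular}{lccccc}
\toprule
$n/\log d$ & $(k/\eps)^{2.2}$ & $(k/\eps)^{4}$ & $(k/\eps)^{10}$ & $(k/\eps)^{16}$ & $q\to\infty$\\
\midrule
\cite{Pen24} & -- & -- & -- & $1.995$ & $1.62$\\
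Theorem~\ref{thm:main} & $1.956$ & $1.778$ & $1.608$ & $1.566$ & $1.5$\\
\bottomrule
\end{tabular}
\end{center}

The function $e(q)$ is the correlation detection exponent of Karppa, Kaski, and Kohonen~\cite{KKK18}, evaluated at the recent matrix multiplication bounds of \cite{Ope26,Uzn26}. We claim no new exponent for correlation detection, and \cite{Pen24} anticipated that better detectors would lower the constant $1.62$. Our contribution is a reduction to correlation detection that uses few samples, has polynomial overhead, and needs no Gaussian structure. Subquadratic time for all $q>1$, and the endpoint, require only Coppersmith's classical algorithm~\cite{Cop82}.

\begin{theorem}[Heavy-Tailed Distributions]\label{thm:heavy}
Let $q,\eta,\eps$ be as above. Let $P$ have $k$-sparse mean $\mu$, covariance $\bSigma\preceq\bI_d$, and $\E(x_j-\mu_j)^4=O(1)$ for all $j\in[d]$. Given $k$, $\eps$, and an $\eps$-corrupted sample of size $n$ from $P$, a randomized algorithm computes $\widehat\mu$ with the following guarantees.
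\begin{itemize}
\item (Sample Complexity and Error) If $n\gtrsim((4k)^{2q}+k/\eps)\log d$, the error $\|\widehat\mu-\mu\|_2$ is $O(\sqrt\eps)$ with probability at least $0.9$.
\item (Runtime) The runtime is $d^{e(q)+\eta}\poly(n)$.
\item (Endpoint) With only $n\gtrsim(k^2+k/\eps)\log d$ samples, the same error guarantee is achieved in time $d^{2-c/\log(4k)}\poly(n)$.
\end{itemize}
\end{theorem}

Under the same assumptions, \cite[Theorem 1.10]{IP26} uses $O(k^4\log d/\eps)$ samples and $\widetilde O(d^2k^{O(\log k)}/\eps^2)$ time.

We do not obtain nearly-linear time, which \cite{Pen24} also asks for. Section~\ref{sec:barrier} identifies an obstacle: any exponent achieved for Problem~\ref{prob:main} is also achieved for the light bulb problem with a large constant number of weakly correlated bulbs.

\subsection{Overview of Techniques}

\paragraph{Filtering and Correlation Detection}
A filtering algorithm repeatedly inspects the covariance $\bM$ of the remaining points. It either concludes that their average is accurate, or finds a matrix $\bX$ whose quadratic form exposes outliers. Entries of $\bM$ smaller than $\rho\approx\eps/k$ can be ignored. Correlation detection lists the other entries in subquadratic time, provided that few entries exceed a lower threshold $\tau\approx\rho^q$. The idea of \cite{Pen24}, which we keep, is to test this proviso by random sampling and to filter when it fails.

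The filter in \cite{Pen24} acts on $\Omega(\eps^2/\tau^2)$ coordinates, and the stability lemma used there charges the square of this number. So that analysis needs at least $k^4$ samples with any detector. We aim for $n\approx\tau^{-2}\log d$, the sample size at which the noise in the entries of $\bM$ first falls below $\tau$.

\paragraph{Indefinite Witnesses}
The usual semidefinite relaxation~\cite{dAGJL07,BDLS17} requires $\bX\succeq0$. We drop this requirement. After rescaling $\bM$, we accept any non-zero symmetric $\bX$ with
\[
 \ip{\bM}{\bX}\ge\trp(\bX)+\tau\|\bX\|_1,
\]
where $\trp$ sums the positive eigenvalues and $\|\cdot\|_1$ is the entrywise norm. A contraction argument shows that about $\tau^{-2}\log d$ samples let us filter with every such matrix, using only tail bounds on one-dimensional projections.

These witnesses are easier to find than positive semidefinite ones. Suppose a row of $\bM$ has $t$ entries larger than $2\tau$. The signed star on these entries has $\ell_1$ norm $2t$, while its only positive eigenvalue is $\sqrt t$. It is thus a witness once $t\ge\tau^{-2}$. This handles every case in which correlation detection cannot be applied.

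\paragraph{Finding a Witness by Matchings}
In the remaining case we hold a sparse matrix $\bA$ that is entrywise close to $\bM$. For non-Gaussian data, $\bA$ may have large off-diagonal entries in every row even when the average is accurate. The algorithm of \cite{IP26} searches balls of radius $O(\log k)$ in the graph of these entries, which is the source of its $k^{O(\log k)}$ factor.

We instead try to fit $\bA$ entrywise by a matrix $0\preceq\bW\preceq\bI$. In each round we take a maximal matching among the badly fitted entries. If the matching is large, we use it as a gradient step, and a bounded number of such steps sum to a witness. If it is small, then deleting its endpoints leaves a well-fitted submatrix, and we recurse on the endpoints. The matrix $\bW$ is dense, but it is close to a low-degree polynomial in a sparse matrix, so a heavy-hitters sketch recovers its large entries. This whole stage takes $d^{4/3}\poly(n)$ time.

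\subsection{Related Work}

\paragraph{Robust Sparse Estimation}
The closest works are \cite{Pen24} and \cite{IP26}. The latter also proves stability for isotropic subgaussian distributions at $O(k^2\log d/\eps^2)$ samples. It too turns a row with many large entries into a witness, although its witness is a sparse vector. The moment assumptions in Theorem~\ref{thm:heavy} and the idea of clipping coordinates come from \cite{DKLP22}, which solves semidefinite programs and uses $O(k^2\log d/\eps)$ samples. Our filter and certificate lemmas adapt the standard arguments in \cite[Chapter 2]{DK23}.

\paragraph{Fast Correlation Detection}
The light bulb problem is due to L.~Valiant~\cite{Val88}. Our detector uses the tensoring and signed aggregation of G.~Valiant~\cite{Val15} and the product sampling of \cite{KKK18}. It recovers indices bit by bit, as is common in sketching (see, e.g., \cite{Pag13}). We analyze it in full because we must list about $d$ entries, uniformly as $q\to1$.

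\paragraph{First-Order Methods}
Our fitting procedure is an instance of dual averaging~\cite{Nes09}. Using matchings as updates of bounded operator norm is familiar from the cut-matching game~\cite{KRV09}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation}
We assume $d\ge2$ and count arithmetic operations on reals, including random draws, at unit cost. The symbols $\lesssim,\gtrsim$ hide constants that depend at most on the subgaussian or fourth-moment constant. We write $t_+=\max(t,0)$. For matrices, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are entrywise norms, and $\|\cdot\|_\fr$ and $\|\cdot\|_\op$ are the Frobenius and operator norms. Sparse matrices are stored as lists of entries.

Let $\cK=\{\bW:0\preceq\bW\preceq\bI\}$. The sum of the positive eigenvalues of a symmetric matrix $\bX$ is
\[
 \trp(\bX)=\max_{\bW\in\cK}\ip{\bX}{\bW}\le\|\bX\|_1 .
\]
Put $Q_\bX(x,x')=\frac12(x-x')^\top\bX(x-x')$. If $S=(x_1,\dots,x_n)$ has empirical mean $\mu_S$ and covariance $\bSigma_S$, then $\ip{\bSigma_S}{\bX}=n^{-2}\sum_{a,b}Q_\bX(x_a,x_b)$. Finally, $\|x\|_{2,k}$ is the maximum of $\ip vx$ over $k$-sparse unit vectors $v$. It suffices to control this norm.

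\begin{fact}[{\cite{CDKGGS22}; see \cite[Proposition 2.1]{Pen24}}]\label{fact:top}
If $\mu$ is $k$-sparse and $x'$ keeps the $k$ entries of $x$ of largest magnitude and zeroes the rest, then $\|x'-\mu\|_2\le6\|x-\mu\|_{2,k}$.
\end{fact}

\subsection{Deterministic Condition on Inliers}

\begin{definition}[Regularity]\label{def:regular}
Let $0<\eps\le\kappa\le1$ and $\xi>0$. We call $S=(x_1,\dots,x_n)$ \emph{$(\eps,\kappa,\xi)$-regular} if, for every symmetric $\bX$ and every unit vector $v$,
\begin{align}
 \frac1{n^2}\sum_{a,b}Q_\bX(x_a,x_b)_+&\le\trp(\bX)+\xi\|\bX\|_1,\tag{R1}\label{R1}\\
 \frac1{n^2}\sum_{a,b}\Big(Q_\bX(x_a,x_b)-\frac\kappa\eps\trp(\bX)\Big)_+&\le\kappa\,\trp(\bX)+\xi\|\bX\|_1,\tag{R2}\label{R2}\\
 v^\top\bSigma_Sv&\ge1-\kappa-\xi\|v\|_1^2.\tag{R3}\label{R3}
\end{align}
\end{definition}

The next two lemmas are proved in Appendix~\ref{app:samples}. In both, $\xi_0:=\sqrt{\log d/n}$ is at most a small constant and $\eps<\eps_0$.

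\begin{lemma}[Subgaussian Samples]\label{lem:subg}
Let $S$ be $n$ i.i.d.\ samples from $P$ as in Theorem~\ref{thm:main}, and let $t=4K^2\log(1/\eps)$. With probability at least $0.98$, $S$ is $(\eps,\eps t,O(t\xi_0))$-regular and $\|\mu_S-\mu\|_\infty\lesssim\xi_0$.
\end{lemma}

\begin{lemma}[Heavy-Tailed Samples]\label{lem:heavy}
Let $S$ be $n$ i.i.d.\ samples from $P$ as in Theorem~\ref{thm:heavy}, and let $\Lambda=\xi_0^{-1/2}$. With probability at least $0.98$, the following holds for every $\eps$-corrupted version $T$ of $S$. Let $\widehat m$ be the coordinate-wise median of $T$, and obtain $S'$ from $S$ by clipping each coordinate $j$ to $[\widehat m_j-\Lambda,\widehat m_j+\Lambda]$. Then $S'$ is $(\eps,1,O(\xi_0))$-regular and $\|\mu_{S'}-\mu\|_\infty\lesssim\xi_0$.
\end{lemma}

\subsection{Filtering with Indefinite Witnesses}

\begin{definition}[Witness]
A \emph{$\tau$-witness} for a symmetric matrix $\bM$ is a symmetric $\bX\ne0$ with $\ip\bM\bX\ge\trp(\bX)+\tau\|\bX\|_1$.
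\end{definition}

Throughout this subsection, $T=(y_1,\dots,y_n)$ is an $\eps$-corrupted version of an $(\eps,\kappa,\xi)$-regular $S=(x_1,\dots,x_n)$. For $U\subseteq[n]$, let $\bar y_U$ be the average of $(y_a)_{a\in U}$, and set
\[
 \bM_U:=\frac{|U|}{(1+3\kappa)n^2}\sum_{a\in U}(y_a-\bar y_U)(y_a-\bar y_U)^\top .
\]
This is a multiple of the covariance of these points, normalized so that
\begin{equation}\label{eq:MU}
 \frac1{n^2}\sum_{a,b\in U}Q_\bX(y_a,y_b)=(1+3\kappa)\ip{\bM_U}{\bX}.
\end{equation}
We assign scores to pairs of points, so that no estimate of the mean enters the quadratic form.

\begin{lemma}[Pair Filter]\label{lem:filter}
Let $\bX$ be a $2\xi$-witness for $\bM_U$. For $a,b\in U$, let
\[
 f(a,b)=\big(Q_\bX(y_a,y_b)-(\kappa/\eps)\trp(\bX)\big)_+ .
\]
Then the total score is positive, and the pairs containing a corrupted index carry at least half of it.
\end{lemma}

\begin{proof}
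Write $u=\trp(\bX)$ and divide all sums by $n^2$. By \eqref{eq:MU}, the sum of $Q_\bX$ over $U^2$ is at least $(1+3\kappa)u+2\xi\|\bX\|_1$. By \eqref{R1}, pairs of uncorrupted indices contribute at most $u+\xi\|\bX\|_1$. The other pairs therefore contribute at least $3\kappa u+\xi\|\bX\|_1$. There are at most $2\eps n^2$ of them, so their scores sum to at least $\kappa u+\xi\|\bX\|_1>0$. By \eqref{R2}, the scores of the uncorrupted pairs sum to at most this quantity.
\end{proof}

\begin{lemma}[Certificate Lemma]\label{lem:cert}
Suppose $\eps\le1/500$, $\xi k\le\kappa$, and $|U|\ge(1-200\eps)n$. If a $k$-sparse unit vector $v$ satisfies $v^\top\bM_Uv\le1+6\kappa$, then $|\ip v{\bar y_U-\mu_S}|\lesssim\sqrt{\eps\kappa}$.
\end{lemma}

The proof is in Appendix~\ref{app:cert}.

\subsection{Matrix Multiplication and Heavy Hitters}

Let $\alpha\in(0,1/2]\cup\{1\}$ and $w\ge2$. We call $(\alpha,w)$ \emph{admissible} if an $m\times\lceil m^\alpha\rceil$ matrix and an $\lceil m^\alpha\rceil\times m$ matrix can be multiplied in $O(m^w\polylog\, m)$ operations.

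\begin{fact}\label{fact:mm}
The pair $(1/10,2)$ is admissible~\cite{Cop82}. For every fixed $\eta>0$, so are $(1,9/4+\eta)$ \cite[Theorem 1.1]{Ope26} and $(1/2,2+\eta)$ \cite[Corollary 1.2]{Uzn26}; see also \cite{AvdBZ26}.
\end{fact}

\begin{fact}[$\ell_2$ Heavy Hitters~\cite{CCF04,LNNT16}]\label{fact:hh}
For $\theta,\zeta\in(0,1/2)$ there is $J=\poly(1/\theta,\log(d/\zeta))$ with the following property. In time $dJ$ one can sample a matrix $\bS$ with $d$ columns and at most $J$ rows, together with a decoder that runs in time $J$. For each fixed $x\in\R^d$, with probability at least $1-\zeta$, the decoder maps $\bS x$ to a $J$-sparse vector $\tilde x$ with $\|\tilde x-x\|_\infty\le\theta\|x\|_2$.
\end{fact}

\section{Subquadratic Estimation under Regularity}\label{sec:alg}

Both main theorems follow from the next statement, which makes no probabilistic assumption on the data.

\begin{theorem}[Estimation under Regularity]\label{thm:formal}
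Fix an admissible pair $(\alpha,w)$. Let $\eps\le1/500$, $\kappa\in[\eps,1]$, and $q>1$, and put $\sigma=1-1/q$ and $\tau=(\kappa/(4k))^q$. Let $T$ be an $\eps$-corrupted version of an $(\eps,\kappa,\tau/2)$-regular sequence $S$ of $n$ points. Then Algorithm~\ref{alg:main} returns $\widehat\mu$ with the following guarantees.
\begin{itemize}
\item (Error) With probability at least $0.97$, $\|\widehat\mu-\mu_S\|_{2,k}\lesssim\sqrt{\eps\kappa}$.
\item (Runtime) The runtime is $d^{2w/(2+\alpha\sigma)}\poly(n,1/\tau,\log d)$, where the polynomial does not depend on $q$.
\end{itemize}
\end{theorem}

\paragraph{Organization}
Section~\ref{sec:list} replaces the covariance by a sparse matrix, and Section~\ref{sec:match} searches that matrix for a witness. Section~\ref{sec:formal} combines the two with the filter. Section~\ref{sec:informal} derives Theorems~\ref{thm:main} and~\ref{thm:heavy}.

\subsection{Listing the Large Entries}\label{sec:list}

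Given a symmetric $\bM$ and $\tau\in(0,1]$, call an entry \emph{loud} if $|\bM_{ij}|\ge2\tau$. Call a row \emph{crowded} if it has more than $D:=2/\tau^2$ loud entries.

\begin{lemma}[Star Witnesses]\label{lem:star}
If $\bM_{ii}\ge2$ or row $i$ is crowded, then a $\tau$-witness for $\bM$ can be computed from row $i$ in time $O(d)$.
\end{lemma}

\begin{proof}
In the first case take $e_ie_i^\top$. In the second, let $s\in\{0,\pm1\}^d$ hold the signs of the loud off-diagonal entries of the row. Their number $t$ is at least $\tau^{-2}$. The matrix $\bX=e_is^\top+se_i^\top$ has non-zero eigenvalues $\pm\sqrt t$ and $\|\bX\|_1=2t$. Hence $\ip\bM\bX\ge4\tau t\ge\sqrt t+2\tau t=\trp(\bX)+\tau\|\bX\|_1$.
\end{proof}

\begin{lemma}[Witness or Sparse Approximation]\label{lem:list}
Let $(\alpha,w)$ be admissible, $q>1$, $\sigma=1-1/q$, $\rho\in(0,1]$, $\tau=(\rho/4)^q$, and $\zeta\in(0,1/2)$. Given $\bV\in\R^{d\times n}$, let $\bM=\bV\bV^\top$. In time $d^{2w/(2+\alpha\sigma)}\poly(n,1/\tau,\log(d/\zeta))$ we can compute, with probability at least $1-\zeta$, one of the following:
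\begin{itemize}
\item a $\tau$-witness for $\bM$;
\item a symmetric $\bA$ with at most $D$ non-zero entries per row and $\|\bA-\bM\|_\infty\le\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to find a witness or to list all entries with $|\bM_{ij}|\ge\rho$. Indeed, such entries are loud, so the list either reveals a crowded row or defines $\bA$. We compute the diagonal first. By Lemma~\ref{lem:star}, we may assume that $\bM_{ii}<2$ for all $i$.

\emph{Parameters.} For a large absolute constant $C$, set
\[
 m_0=d^{2/(2+\alpha\sigma)},\qquad N_0=m_0^{\alpha/2},\qquad g=N_0^\sigma,\qquad L=\lceil C\log d\rceil,\qquad m=\lceil Lm_0\rceil .
\]
Then $m_0g=d$ and $m_0\ge d^{2/3}$. The claimed runtime is $m_0^w$ times the polynomial factor. If $d\le(100D)^3$ or $g\le L^2$, this is enough time to compute all of $\bM$. So assume neither holds. Then
\begin{equation}\label{eq:m}
 100D\le m\le d\qquad\text{and}\qquad m^2\ge100\,dD .
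\end{equation}
Let $p$ be the least positive integer with $(3/\tau^2)^p\ge N_0$, and let $N=\lceil(3/\tau^2)^p\rceil\le4N_0/\tau^2$. The choice of $\tau$ gives $(3/\tau^2)^{1/q}\ge12/\rho^2$, which is equivalent to $(\rho/2\tau)^2\ge(3/\tau^2)^\sigma$. Therefore
\begin{equation}\label{eq:gap}
 12^p/N\le(2\tau)^{2p}\le\rho^{2p}/g .
\end{equation}

\emph{Step 1: looking for a crowded row.} Compute $\lceil100(d/m)\log(4d/\zeta)\rceil$ independent uniformly random rows. For each one that is not crowded, also compute the at most $D$ rows indexed by its loud entries. If any computed row is crowded, return its witness.

Consider the set of crowded rows and, for each $i$, the set of loud positions in row $i$. With probability at least $1-\zeta/2$, the sample meets each of these $d+1$ sets that has size at least $m/100$. Suppose this happens and no witness is returned. Then
\begin{equation}\label{eq:few}
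 \text{at most $m/100$ rows are crowded, and each row has at most $m/100$ loud entries.}
\end{equation}
For the second claim, a row with more loud entries is crowded by \eqref{eq:m}, and it would have been computed because $\bM$ is symmetric.

\emph{Step 2: one trial.} Let $v_i$ be the $i$th row of $\bV$. Draw independent $\gamma_{r,l}\sim\cN(0,\bI_n)$ for $r\in[N]$ and $l\in[p]$. Define $\phi_i\in\R^N$ by $\phi_i(r)=N^{-1/2}\prod_{l}\ip{v_i}{\gamma_{r,l}}$. Let $(\psi_i)_i$ be an independent copy of $(\phi_i)_i$, and put
\[
 \Gamma_{ij}=\ip{\phi_i}{\phi_j}\ip{\psi_i}{\psi_j}.
\]
For Gaussian $\gamma$ we have $\E\ip{v_i}\gamma^2\ip{v_j}\gamma^2=\bM_{ii}\bM_{jj}+2\bM_{ij}^2\le12$. So the two factors of $\Gamma_{ij}$ are independent, with mean $\bM_{ij}^p$ and variance at most $12^p/N$. By \eqref{eq:gap} and Chebyshev's inequality,
\begin{align}
 \E\Gamma_{ij}^2&\le4\rho^{4p}/g^2&&\text{if $(i,j)$ is not loud},\label{eq:quiet}\\
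 \Pr\big[|\Gamma_{ij}|<\rho^{2p}/4\big]&\le8/g&&\text{if $|\bM_{ij}|\ge\rho$}.\label{eq:signal}
\end{align}

Assign each row to one of $m$ row buckets and each column to one of $m$ column buckets, all independently and uniformly. Abandon the trial if a bucket has more than $2g/L$ elements. Draw independent uniform signs $s_i,s'_j$.

Write a pair $(i,j)$ as a string of $2\lceil\log_2d\rceil$ bits. A \emph{mask} prescribes the value of one of these bits. Within a block $I\times J$ formed by two buckets, the pairs consistent with a mask form a product set $I'\times J'$. For every block and every mask, compute
\begin{equation}\label{eq:block}
 \sum_{i\in I',\,j\in J'}s_is'_j\Gamma_{ij}
 =\Big\langle\sum_{i\in I'}s_i\phi_i\psi_i^\top,\ \sum_{j\in J'}s'_j\phi_j\psi_j^\top\Big\rangle .
\end{equation}
Each block proposes one string: for each bit, it takes the value for which \eqref{eq:block} is larger in magnitude. If the string encodes a pair $(i,j)$, compute $\bM_{ij}$ and list it when $|\bM_{ij}|\ge\rho$.

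\emph{Correctness.} Fix $(i,j)$ with $|\bM_{ij}|\ge\rho$. Its block can contain another loud entry in four ways:
\begin{enumerate}
\item the other entry lies in row $i$;
\item it lies in column $j$;
\item it lies in a crowded row $i'\ne i$, which then shares a bucket with $i$;
\item it is $(i',j')$ with $i'\ne i$ not crowded and $j'\ne j$.
\end{enumerate}
Each of the first three has probability at most $1/100$ by \eqref{eq:few}. The last has probability at most $dD/m^2\le1/100$. Also, the expected size of a bucket is at most $g/L$, and $g/L\ge L$. So by the Chernoff bound, the trial is abandoned with probability at most $2de^{-L/3}$.

Condition on buckets for which none of these events occurs. For each mask, consider the contribution to \eqref{eq:block} of the pairs other than $(i,j)$ in its block. The products $s_{i'}s'_{j'}$ are orthonormal and independent of $\Gamma$. By \eqref{eq:quiet}, this contribution has second moment at most $(2g/L)^2\cdot4\rho^{4p}/g^2=16\rho^{4p}/L^2$. Its magnitude is thus below $\rho^{2p}/8$, except with probability $1024/L^2$. If this holds for all $4\lceil\log_2d\rceil$ masks and $|\Gamma_{ij}|\ge\rho^{2p}/4$, the block proposes $(i,j)$.

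By \eqref{eq:signal} and $g>L^2$, a trial therefore lists $(i,j)$ with probability at least $1/2$ when $C$ is large. After $\lceil\log_2(2d^2/\zeta)\rceil$ trials, all required entries are listed with probability at least $1-\zeta/2$.

\emph{Runtime.} We omit factors $\poly(n,1/\tau,\log(d/\zeta))$. Step 1 costs $dg$, and the vectors $\phi_i,\psi_i$ cost $dN_0$. Both are at most $m_0N_0^2\le m_0^2$.

Fix a mask. Each matrix $\sum_{i\in I'}s_i\phi_i\psi_i^\top$ is a product of shape $N\times|I'|\times N$ with $|I'|\le N$. If $\alpha\le1/2$, the schoolbook method computes these for all buckets in time $m_0N_0^3\le m_0^2$. If $\alpha=1$, fast multiplication takes time $m_0N_0^w=m_0^{1+w/2}\le m_0^w$. The column buckets cost the same.

The values \eqref{eq:block} for all blocks then form one product of shape $m\times N^2\times m$. Since $N_0^2=m_0^\alpha$, it splits into $\poly(L,1/\tau)$ products of admissible shape, and so costs $m_0^w$. Checking the proposals costs $m_0^2$.
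\end{proof}

\subsection{Witnesses and Certificates from Matchings}\label{sec:match}

For symmetric $\bY$, let $\Pi(\bY)$ be obtained by clipping the eigenvalues of $\bY$ to $[0,1]$. This is the Frobenius projection onto $\cK$. Below, graphs may have loops, and a matching is a vertex-disjoint set of edges and loops.

\begin{algorithm}[H]
\caption{\textsc{FitByMatchings}$(\bA,\rho,r)$}\label{alg:match}
\begin{algorithmic}[1]
\State $\bY_0\gets0$ and $R\gets\lceil r/\rho^2\rceil$
\For{$t=0,\dots,R-1$}
 \State Compute a sparse symmetric $\widetilde\bW_t$ with $\|\widetilde\bW_t-\Pi(\bY_t)\|_\infty\le\rho$\label{line:sketch}
 \State Greedily find a maximal matching in $\{\{i,j\}:|(\bA-\widetilde\bW_t)_{ij}|\ge4\rho\}$
 \State $H_t\gets$ the set of matched vertices
 \If{$|H_t|<d/r$} \Return $H_t$ \EndIf
 \State $\bZ_t\gets$ the signs of $\bA-\widetilde\bW_t$ on the matched entries $(i,j),(j,i)$, and zero elsewhere
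 \State $\bY_{t+1}\gets\bY_t+\rho\bZ_t$
\EndFor
\State \Return $\bY_R$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Witness or Small Exceptional Set]\label{lem:match}
Let $\bA\in\R^{d\times d}$, $d\ge1$, be symmetric with at most $D$ non-zero entries per row. Let $\rho\in(0,1]$, $r\ge1$, and $\zeta\in(0,1/2)$. Algorithm~\ref{alg:match} can be run in time $d\,r^{c_0}\poly(D,1/\rho,\log(d/\zeta))$, for an absolute integer $c_0\ge1$. With probability at least $1-\zeta$, it returns one of the following:
\begin{itemize}
\item a $2\rho$-witness for $\bA$;
\item a set $H$ with $|H|<d/r$ such that some $\bW\in\cK$ has $|\bA_{ij}-\bW_{ij}|\le5\rho$ for all $i,j\notin H$.
\end{itemize}
\end{lemma}

\begin{proof}
The matrix $\bZ_t$ is a symmetric signed permutation matrix on $H_t$. Hence
\[
 \|\bZ_t\|_\op=1,\qquad\|\bZ_t\|_1=\|\bZ_t\|_\fr^2=|H_t| .
\]

\emph{Implementing Line~\ref{line:sketch}.} The matrix $\bY_t$ has at most $dR$ non-zero entries, and $\|\bY_t\|_\op\le\rho R$. On an interval of length $\lambda$, the Bernstein polynomial of degree $j$ approximates a $1$-Lipschitz function within $\lambda/(2\sqrt j)$. So an explicit polynomial $\pi$ of degree $4R^2$ approximates the clipping function within $\rho/2$ on $[-\rho R,\rho R]$. Put $\bF=\pi(\bY_t)$. Then $\|\bF-\Pi(\bY_t)\|_\op\le\rho/2$, and each column of $\bF$ has Euclidean norm at most $3/2$.

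Draw a fresh sketch $\bS$ from Fact~\ref{fact:hh}, with $\theta=\rho/3$ and failure probability $\zeta/(dR)$. Multiplying a vector by $\bF$ takes time $d\,\poly(R)$, so we can compute $\bS\bF$ row by row. Decoding its $d$ columns gives a sparse matrix that is entrywise within $\rho/2$ of $\bF$. Let $\widetilde\bW_t$ be the average of this matrix and its transpose. The rest of the round only scans the non-zero entries of $\bA$ and $\widetilde\bW_t$. This proves the runtime. With probability at least $1-\zeta$, Line~\ref{line:sketch} succeeds in every round, and we assume so from now on.

\emph{If a set $H_t$ is returned.} By maximality of the matching, $|(\bA-\widetilde\bW_t)_{ij}|<4\rho$ for all $i,j\notin H_t$. So $\bW=\Pi(\bY_t)$ has the required property.

\emph{If $\bY_R$ is returned.} Define
\[
 \Psi(\bY)=\max_{\bW\in\cK}\Big(\ip\bY\bW-\tfrac12\|\bW\|_\fr^2\Big).
\]
The maximizer is $\Pi(\bY)$. We have $\Psi(0)=0$ and $\Psi(\bY)\ge\trp(\bY)-d/2$. For $\bW\in\cK$ and symmetric $\bZ$, strong concavity and the Cauchy--Schwarz inequality give, respectively,
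\begin{align*}
 \ip\bY\bW-\tfrac12\|\bW\|_\fr^2&\le\Psi(\bY)-\tfrac12\|\bW-\Pi(\bY)\|_\fr^2,\\
 \ip{\rho\bZ}\bW&\le\rho\ip\bZ{\Pi(\bY)}+\tfrac{\rho^2}2\|\bZ\|_\fr^2+\tfrac12\|\bW-\Pi(\bY)\|_\fr^2 .
\end{align*}
Add these with $\bY=\bY_t$ and $\bZ=\bZ_t$, and maximize over $\bW$. This yields
\[
 \Psi(\bY_{t+1})\le\Psi(\bY_t)+\rho\ip{\bZ_t}{\Pi(\bY_t)}+\tfrac{\rho^2}2|H_t| .
\]
By the choice of the matching, $\ip{\bZ_t}{\bA-\Pi(\bY_t)}\ge3\rho|H_t|$. So $\ip\bA{\bY_t}-\Psi(\bY_t)$ increases by at least $\frac52\rho^2|H_t|$ in round $t$.

Let $h=\sum_t|H_t|$. Then $h\ge Rd/r\ge d/\rho^2$ and $\|\bY_R\|_1\le\rho h$. Therefore
\[
 \ip\bA{\bY_R}\ge\trp(\bY_R)-\tfrac d2+\tfrac52\rho^2h\ge\trp(\bY_R)+2\rho^2h\ge\trp(\bY_R)+2\rho\|\bY_R\|_1 .
\]
Since $2\rho^2h>0$, this also shows that $\bY_R\ne0$.
\end{proof}

A constant number of recursive calls eliminates the exceptional set.

\begin{proposition}[Main Subroutine]\label{prop:sub}
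Let $\ell=3c_0$. With the input and within the runtime of Lemma~\ref{lem:list}, we can return, with probability at least $1-\zeta$, one of the following:
\begin{itemize}
\item a $\tau$-witness for $\bM$;
\item the symbol $\perp$, in which case $[d]$ has a partition into at most $\ell$ parts such that every unit vector $v$ supported in one part satisfies $v^\top\bM v\le1+6\rho\|v\|_1^2$.
\end{itemize}
\end{proposition}

\begin{proof}
Give each call below failure probability $\zeta/(\ell+1)$. Run Lemma~\ref{lem:list}, and suppose that it returns $\bA$. Put $r=d^{1/\ell}$ and $E_0=[d]$. While $E_j\ne\emptyset$, apply Lemma~\ref{lem:match} to the principal submatrix of $\bA$ on $E_j$.

If this gives a witness, pad it with zeros to obtain a $2\rho$-witness for $\bA$. Since $\|\bA-\bM\|_\infty\le\rho$, it is a $\rho$-witness, and hence a $\tau$-witness, for $\bM$. We return it. Otherwise, let $E_{j+1}\subset E_j$ be the returned set.

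As $|E_{j+1}|<|E_j|/r$, we reach the empty set within $\ell$ calls, and we then return $\perp$. On each part $E_j\setminus E_{j+1}$, the matrix $\bM$ is entrywise within $6\rho$ of a matrix between $0$ and $\bI$. This gives the bound on $v^\top\bM v$. Each call costs $dr^{c_0}=d^{4/3}$ times the polynomial factor, and $4/3\le2w/(2+\alpha\sigma)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:formal}}\label{sec:formal}

\begin{algorithm}[H]
\caption{Main Algorithm}\label{alg:main}
\begin{algorithmic}[1]
\State $U\gets[n]$, \ $\rho\gets\kappa/k$, \ $\zeta\gets1/(100n)$
\While{$|U|\ge n/2$}
 \State Run Proposition~\ref{prop:sub} on $\bM_U$, given by the scaled and centered points
 \If{it returns $\perp$} \Return $\bar y_U$ \EndIf
 \State Compute the scores $f$ of Lemma~\ref{lem:filter}; if they all vanish, leave the loop
 \State Draw $(a,b)\in U^2$ with probability proportional to $f(a,b)$, and delete $a$ and $b$ from $U$
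\EndWhile
\State \Return $0$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
There are at most $n$ rounds. Computing the scores costs $O(n^2)$ times the number of non-zero entries of the returned matrix, and that number is at most the runtime of the subroutine. This proves the runtime bound.

Call a round \emph{valid} if the subroutine returns a true $\tau$-witness. Conditioned on the past and on this witness, a valid round deletes a corrupted index with probability at least $1/2$, by Lemma~\ref{lem:filter} with $\xi=\tau/2$. At most $\eps n$ corrupted indices can ever be deleted. So the expected number of valid rounds is at most $2\eps n$.

By Markov's inequality and a union bound, with probability at least $0.97$ there are at most $100\eps n$ valid rounds and no call to the subroutine fails. On this event, $|U|\ge(1-200\eps)n>n/2$ throughout, and the scores never all vanish. The algorithm thus stops at $\perp$ and returns $\bar y_U$.

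Let $v$ be a $k$-sparse unit vector, and write $v=\sum_jv_j$ according to the partition of Proposition~\ref{prop:sub}. For $v_j\ne0$, the $k$-sparse unit vector $u=v_j/\|v_j\|_2$ satisfies $u^\top\bM_Uu\le1+6\rho k=1+6\kappa$. Since $\xi k\le\kappa$, Lemma~\ref{lem:cert} gives
\[
 |\ip v{\bar y_U-\mu_S}|\lesssim\sqrt{\eps\kappa}\sum_j\|v_j\|_2\le\sqrt{\ell\eps\kappa}.
\]
The claim follows because $\ell$ is an absolute constant.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:heavy}}\label{sec:informal}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $t$ from Lemma~\ref{lem:subg} and set $\kappa=\eps t$. For small $\eps_0$ we have $t\ge4$ and $\kappa\le1$. Hence
\[
 \tau=\Big(\frac{\eps t}{4k}\Big)^q\ge\frac t4\Big(\frac\eps k\Big)^q .
\]
Let $n\ge C(k/\eps)^{2q}\log d$ for a large constant $C$, so that $\xi_0\le C^{-1/2}(\eps/k)^q$. By Lemma~\ref{lem:subg}, with probability at least $0.98$ the clean sample is $(\eps,\kappa,\tau/2)$-regular and $\|\mu_S-\mu\|_{2,k}\lesssim\sqrt k\,\xi_0\le\eps$. Run Algorithm~\ref{alg:main} and keep the $k$ largest entries of its output. By Theorem~\ref{thm:formal} and Fact~\ref{fact:top}, the error is $O(\eps\sqrt t)$ with probability at least $0.95$.

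Both $1/\tau$ and $\log d$ are at most $n$, so the runtime is $d^{2w/(2+\alpha\sigma)}\poly(n)$. For the pairs $(1/2,2+\eta)$ and $(1,9/4+\eta)$ of Fact~\ref{fact:mm}, the exponent is at most $\frac{8q}{5q-1}+\eta$ and $\frac{9q}{6q-2}+\eta$, respectively. The smaller of these is $e(q)+\eta$.

For the endpoint, take $q=1+1/\log(k/\eps)$ and the pair $(1/10,2)$. Then $(k/\eps)^{2q}=O(k^2/\eps^2)$ and $\sigma=1/(1+\log(k/\eps))$. The exponent is $4/(2+\sigma/10)\le2-\sigma/11$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heavy}]
Clip the coordinates of $T$ to the intervals of Lemma~\ref{lem:heavy}. The result is an $\eps$-corrupted version of $S'$. Take $\kappa=1$, so that $\tau=(4k)^{-q}$. For the stated $n$, with probability at least $0.98$, the sequence $S'$ is $(\eps,1,\tau/2)$-regular and $\|\mu_{S'}-\mu\|_{2,k}\lesssim\sqrt k\,\xi_0\le\sqrt\eps$. Now apply Theorem~\ref{thm:formal} and Fact~\ref{fact:top} as above. For the endpoint, take $q=1+1/\log(4k)$.
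\end{proof}

\section{An Obstacle to Nearly-Linear Time}\label{sec:barrier}

We now show that some form of correlation detection is unavoidable in Problem~\ref{prob:main}.

\begin{problem}[Light Bulb Problem with $k$ Planted Bulbs]\label{prob:bulb}
Let $\beta\in(0,1]$, and let $J\subset[d]$ be an unknown set of size $k$. To generate an observation $b\in\{\pm1\}^d$, draw a hidden uniform sign $\chi$. Given $\chi$, the coordinates of $b$ are independent, with mean $\beta\chi$ on $J$ and mean zero elsewhere. Recover $J$ from independent observations.
\end{problem}

The case $k=2$ is the light bulb problem with correlation $\beta^2$. For constant $k$, the best exponent we know that holds for arbitrarily small $\beta$ is the $2\omega/3$ of \cite{KKK18}, where $\omega\le9/4$ is the exponent of matrix multiplication. The following reduction converts biased bits to shifted Gaussians, in the spirit of the rejection kernels used in \cite{BB20}.

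\begin{proposition}\label{prop:barrier}
Fix $\eps\in(0,1/2)$, $\Delta>0$, and $c\ge1$. Suppose that, for every constant $k$, a $k$-sparse $\mu$ can be estimated to error $\Delta$ with probability $0.9$ from an $\eps$-corrupted sample of size $d^{o(1)}$ from $\cN(\mu,\bI_d)$, in time $d^{c+o(1)}$. Then for every constant $\beta$ and every sufficiently large constant $k$, Problem~\ref{prob:bulb} can be solved with probability $0.8$ in time $d^{c+o(1)}$.
\end{proposition}

\begin{proof}
Let $m=\lceil\log_2(40/\eps)\rceil$, $\gamma=\frac12(\beta/2)^m$, and $\theta=4\Delta/\sqrt k$. We may assume $\theta\le1$. Let $\varphi$ be the standard normal density, and let $\psi(x)$ be $\theta x/\gamma$ clipped to $[-1,1]$. From $m$ observations $b^{(1)},\dots,b^{(m)}$, compute
\[
 h_i=\gamma\Big(1-\prod_{l=1}^m\big(1+b_i^{(l)}/\beta\big)\Big)\in[-1,1].
\]
Draw the coordinates $x_i$ independently from the densities $\varphi\cdot(1+h_i\psi)$. Since $\psi$ is odd, this only requires a half-normal magnitude and a biased sign. Thus one vector $x$ costs $O(d)$ time.

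Given the hidden signs, the $x_i$ are independent. For $i\notin J$ we have $\E h_i=0$, so $x_i\sim\cN(0,1)$. For $i\in J$ we have $\E h_i=\gamma(1-\prod_l(1+\chi^{(l)}))$. This equals $\gamma$ unless all hidden signs are $+1$, an event of probability at most $\eps/40$.

Let $\lambda(x)=e^{\theta x-\theta^2/2}$. As $1+\gamma\psi\ge1/2$, the squared Hellinger distance between $\varphi\cdot(1+\gamma\psi)$ and $\cN(\theta,1)$ is at most
\[
 2\E_\varphi(1+\gamma\psi-\lambda)^2\le4\E_\varphi(\lambda-1-\theta x)^2+4\E_\varphi(\theta x-\gamma\psi)^2\le4(e^{\theta^2}-1-\theta^2)+12\theta^4/\gamma^2 .
\]
Summing over $J$ gives $O(\Delta^4/(k\gamma^2))$. For large $k$, the law of $x$ is therefore within total variation distance $\eps/20$ of $\cN(\theta\mathbf 1_J,\bI_d)$. By coupling and Markov's inequality, independent copies of $x$ coincide with an $\eps$-corrupted sample from this Gaussian with probability at least $0.95$.

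Run the estimator, and let $\widehat J=\{i:\widehat\mu_i\ge\theta/2\}$. If the error is at most $\Delta$, then $\widehat J$ and $J$ differ in at most $4\Delta^2/\theta^2=k/4$ elements. So $\widehat J$ has constant size and meets $J$. For $i\ne j$, the mean of $b_ib_j$ is $\beta^2$ if $i,j\in J$ and zero otherwise. Estimating these means for all $i\in\widehat J$ and $j\in[d]$, from $O(\beta^{-4}\log d)$ fresh observations, recovers $J$ with probability $0.99$.
\end{proof}

\section{Discussion}

We have shown that subquadratic time costs at most an arbitrarily small power of $k/\eps$ in samples, and that it does not require Gaussian data. Fast matrix multiplication enters only through Lemma~\ref{lem:list}. Computing $\bM$ directly there gives $d^2\poly(n)$-time algorithms at the endpoint sample sizes that do not use it.

Two questions remain. First, with exactly $O(k^2\log d/\eps^2)$ samples, our saving in the exponent decays as $1/\log(k/\eps)$. We do not know whether a constant saving is possible there. Second, nearly-linear time is still open. Proposition~\ref{prop:barrier} shows that it would require progress on Problem~\ref{prob:bulb}. This is only conditional evidence, and we know no reduction from the classical case $k=2$.

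\appendix

\section{Details Deferred from Section~\ref{sec:prelim}}

\subsection{Proof of Lemma~\ref{lem:cert}}\label{app:cert}

\begin{proof}
Let $Q=Q_{vv^\top}$, which is non-negative. We have $\trp(vv^\top)=1$ and $\xi\|vv^\top\|_1\le\xi k\le\kappa$. Let $G$ be the set of uncorrupted indices in $U$, so that $|G|\ge(1-201\eps)n\ge n/2$. At most $402\eps n^2$ pairs lie outside $G^2$. Hence \eqref{R2} gives
\begin{equation}\label{eq:outS}
 \frac1{n^2}\sum_{(a,b)\in[n]^2\setminus G^2}Q(x_a,x_b)\le402\kappa+2\kappa=404\kappa .
\end{equation}
Together with \eqref{R3}, this shows $n^{-2}\sum_{G^2}Q(x_a,x_b)\ge1-406\kappa$. On the other hand, \eqref{eq:MU} gives $n^{-2}\sum_{U^2}Q(y_a,y_b)\le(1+3\kappa)(1+6\kappa)\le1+27\kappa$. Since $x_a=y_a$ on $G$, we obtain
\begin{equation}\label{eq:outT}
 \frac1{n^2}\sum_{(a,b)\in U^2\setminus G^2}Q(y_a,y_b)\le433\kappa .
\end{equation}

Let $(z,E)$ be either $(x,[n]\setminus G)$ or $(y,U\setminus G)$. In both cases $|E|\le201\eps n$. If $E\neq\emptyset$, apply Jensen's inequality to the pairs in $G\times E$ and $E\times G$, using \eqref{eq:outS} or \eqref{eq:outT}. This gives $|G||E|\ip v{\bar z_E-\bar z_G}^2\le433\kappa n^2$. Therefore
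\[
 |\ip v{\bar z_{G\cup E}-\bar z_G}|=\frac{|E|}{|G|+|E|}\,|\ip v{\bar z_E-\bar z_G}|\lesssim\sqrt{\kappa|E|/n}\lesssim\sqrt{\eps\kappa}.
\]
If $E=\emptyset$, the left side is zero. So along $v$, both $\mu_S$ and $\bar y_U$ are within $O(\sqrt{\eps\kappa})$ of $\bar x_G=\bar y_G$.
\end{proof}

\subsection{Sample Complexity: Proofs of Lemmas~\ref{lem:subg} and~\ref{lem:heavy}}\label{app:samples}

We use symmetrization, the contraction principle, and Bernstein's inequality; see \cite{BLM13}. The last has the following standard consequence. Consider at most $d^2$ averages, each of $\Omega(n)$ i.i.d.\ centered variables. Their largest magnitude has expectation $O(\xi_0)$ if the variables have subexponential norm $O(1)$. It has expectation $O(\sqrt V\xi_0+B\xi_0^2)$ if they have variance at most $V$ and magnitude at most $B$.

\begin{lemma}\label{lem:dev}
Let $x_1,\dots,x_n$ be i.i.d.\ with finite second moments, where $n\ge2$, and let $z=(x_1-x_2)/\sqrt2$. Let $m=\lfloor n/2\rfloor$, let $z_1,\dots,z_m$ be independent copies of $z$, and let $s_1,\dots,s_m$ be independent uniform signs. Put $\mathcal R=\E\|\frac1m\sum_ls_lz_lz_l^\top\|_\infty$. For $t\ge0$, with probability at least $0.99$, all symmetric $\bX$ and all $0\le\lambda\le t\|\bX\|_1$ satisfy
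\[
 \frac1{n^2}\sum_{a,b}(Q_\bX(x_a,x_b)-\lambda)_+\le\E(z^\top\bX z-\lambda)_++200\big(\mathcal R+t/\sqrt m\big)\|\bX\|_1 .
\]
\end{lemma}

\begin{proof}
Let $\Xi$ be the supremum of the left side minus $\E(z^\top\bX z-\lambda)_+$, over $\|\bX\|_1\le1$ and $\lambda\in[0,t]$. Taking $\bX=0$ shows that $\Xi\ge0$.

The terms with $a=b$ vanish and the others are non-negative. So the left side is at most the average over pairs $a\ne b$. As in \cite{Hoe63}, this average is the mean, over all orderings of the sample, of the average over $m$ disjoint consecutive pairs. Apply Jensen's inequality and symmetrization, and then contraction for the $1$-Lipschitz map $u\mapsto u_+$:
\[
 \E\Xi\le2\E\sup_{\bX,\lambda}\frac1m\sum_ls_l(z_l^\top\bX z_l-\lambda)_+
 \le2\E\sup_{\bX,\lambda}\frac1m\sum_ls_l(z_l^\top\bX z_l-\lambda)\le2\mathcal R+\frac{2t}{\sqrt m}.
\]
Markov's inequality and homogeneity finish the proof.
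\end{proof}

Let $\bX_+$ be the positive semidefinite part of $\bX$. If $P$ has covariance at most $\bI$, then $\E zz^\top\preceq\bI$, and so
\begin{equation}\label{eq:pop}
 \E(z^\top\bX z)_+\le\E z^\top\bX_+z\le\trp(\bX).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:subg}]
Put $C_0=2K^2$, so that $t=2C_0\log(1/\eps)$. For small $\eps_0$ we have $1\le t\le1/\eps$. For a unit vector $v$, we have $\ip vz^2\le\ip v{x_1-\mu}^2+\ip v{x_2-\mu}^2$. Independence and Jensen's inequality then give $\E\exp(\ip vz^2/C_0)\le2$.

Let $u=\trp(\bX)$. If $u>0$, then $z^\top\bX_+z/u$ is a convex combination of such squares, so $\E\exp(z^\top\bX_+z/(C_0u))\le2$. Using $y_+\le C_0e^{y/C_0}$, we obtain
\begin{equation}\label{eq:tail}
 \E(z^\top\bX z-tu)_+\le2C_0e^{-t/C_0}u=2C_0\eps^2u\le\eps tu .
\end{equation}
If $u=0$, then $\bX\preceq0$ and \eqref{eq:tail} is trivial.

The entries of $zz^\top$ have subexponential norm $O(1)$, so $\mathcal R\lesssim\xi_0$. Apply Lemma~\ref{lem:dev} with $\lambda=0$ and with $\lambda=tu\le t\|\bX\|_1$. By \eqref{eq:pop} and \eqref{eq:tail}, this gives \eqref{R1} and \eqref{R2} with $\kappa=\eps t$ and $\xi=O(t\xi_0)$.

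Finally, with probability at least $0.99$, Bernstein's inequality bounds both $\|\mu_S-\mu\|_\infty$ and $\|\frac1n\sum_a(x_a-\mu)(x_a-\mu)^\top-\bI\|_\infty$ by $O(\xi_0)$. Then $\|\bSigma_S-\bI\|_\infty\lesssim\xi_0$, which implies \eqref{R3}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:heavy}]
For $\kappa=1$, condition \eqref{R3} is trivial and \eqref{R2} follows from \eqref{R1}. It remains to prove \eqref{R1} and the bound on the mean. By translation, assume $\mu=0$. For jointly distributed random vectors $z,\tilde z$ and conjugate exponents $p,p'$, H\"older's inequality applied to each entry gives
\begin{equation}\label{eq:holder}
 \E|z^\top\bX z-\tilde z^\top\bX\tilde z|\le\|\bX\|_1\,\max_j\|z_j-\tilde z_j\|_{L^p}\,\Big(\max_j\|z_j\|_{L^{p'}}+\max_j\|\tilde z_j\|_{L^{p'}}\Big).
\end{equation}

\emph{Clipping around the true mean.} Let $S''$ be $S$ with every coordinate clipped to $[-\Lambda,\Lambda]$. Its points are i.i.d. For $x\sim P$ and its clipped version $x''$, the fourth-moment bound gives
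\[
 \|x_j-x_j''\|_{L^{4/3}}\le\big(\Lambda^{-8/3}\E x_j^4\big)^{3/4}\lesssim\Lambda^{-2}=\xi_0 .
\]
In particular, $|\E x_j''|\lesssim\xi_0$. Let $z$ and $z''$ be the normalized differences of two samples before and after clipping. By \eqref{eq:pop} and by \eqref{eq:holder} with $(p,p')=(4/3,4)$,
\[
 \E(z''^\top\bX z'')_+\le\trp(\bX)+O(\xi_0)\|\bX\|_1 .
\]
The entries of $z''z''^\top$ have second moment $O(1)$ and magnitude at most $2\Lambda^2$. So $\mathcal R\lesssim\xi_0+\Lambda^2\xi_0^2\lesssim\xi_0$. By Lemma~\ref{lem:dev} with $t=0$, with probability at least $0.99$, $S''$ satisfies \eqref{R1} with $\xi=O(\xi_0)$.

Since $\xi_0$ is small, $\Lambda\ge6$. Thus $\Pr[|x_j|>3]\le1/9$ and $\Pr[|x_j|>\Lambda-3]\lesssim\Lambda^{-4}=\xi_0^2$. By Bernstein's inequality, with probability at least $0.99$ the following hold for all $j$:
\begin{enumerate}
\item[(a)] $|(\mu_{S''})_j|\lesssim\xi_0$;
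\item[(b)] at most $n/4$ points of $S$ have $j$th coordinate outside $[-3,3]$;
\item[(c)] at most $O(\xi_0^2n)$ points of $S$ have $j$th coordinate outside $[-(\Lambda-3),\Lambda-3]$.
\end{enumerate}
All these events depend only on $S$. The rest of the argument is deterministic.

\emph{Clipping around the median.} By (b) and $\eps<1/4$, every $\eps$-corrupted $T$ has $\|\widehat m\|_\infty\le3$. So corresponding coordinates in $S'$ and $S''$ differ by at most $3$, and they agree except at the points counted in (c). In each coordinate, the root mean square difference between $S'$ and $S''$ is therefore $O(\xi_0)$. Together with (a), this bounds $\|\mu_{S'}\|_\infty$.

Now draw $(a,b)$ uniformly from $[n]^2$, and set $z=(x''_a-x''_b)/\sqrt2$ and $\tilde z=(x'_a-x'_b)/\sqrt2$. Then $\|z_j-\tilde z_j\|_{L^2}\lesssim\xi_0$. Condition \eqref{R1} for $S''$ with $\bX=e_je_j^\top$ gives $\|z_j\|_{L^2}\lesssim1$, and hence also $\|\tilde z_j\|_{L^2}\lesssim1$. By \eqref{eq:holder} with $p=p'=2$, the left sides of \eqref{R1} for $S'$ and $S''$ differ by $O(\xi_0)\|\bX\|_1$. This proves \eqref{R1} for $S'$.
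\end{proof}

\end{document}
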